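\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Figure-eight geodesics on pinched Finsler spheres]{A short proof of the sharp pinching theorem for figure-eight geodesics on Finsler two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hryniewicz and Salom\~ao proved that a Finsler metric on $S^2$ with reversibility $r$ and flag curvatures $(\frac{r}{r+1})^2<K\leq1$ has no closed geodesic of the weak flat knot type of the figure eight, and that the constant is optimal. We give a short proof of both statements. The original argument rests on open book decompositions made of finite-energy planes. We replace these by Gromov's fibration of $S^2\times S^2$ and a differential inequality for one Jacobian determinant. In the examples that show optimality, the geodesics are written down explicitly.
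\end{abstract}

\maketitle

\section{Introduction and Main Results}

Curvature bounds restrict the ways in which a closed geodesic on the two-sphere can cross itself. A basic instance is due to Ballmann, Thorbergsson and Ziller: if a Riemannian metric on $S^2$ satisfies $1/4<K\leq1$, then no closed geodesic has exactly one double point. Such a geodesic would have length at least $4\pi$ by Klingenberg's estimate, and less than $4\pi$ by Toponogov's theorem; see~\cite[\S~1]{HS1}.

Hryniewicz and Salom\~ao~\cite{HS1} extended this to non-reversible Finsler metrics, and to a class of curves with arbitrarily many double points. They deduce their result from a theorem of Hryniewicz~\cite{Hr}: for a non-degenerate dynamically convex tight contact form, an unknotted closed Reeb orbit with self-linking number $-1$ binds an open book with disk-like pages. That theorem requires Bishop families of disks, together with the asymptotic, Fredholm and compactness theories of punctured holomorphic curves. The result also follows from the recent theorem that any two closed orbits of a dynamically convex Reeb flow on $S^3$ link positively~\cite[Theorem~1.2]{HS2}, whose proof uses sutured embedded contact homology as well.

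The proof given here needs none of these tools. It uses no Conley--Zehnder indices and no perturbation to the non-degenerate case. Holomorphic curves still appear, but only the closed embedded spheres provided by Gromov's theorem on $S^2\times S^2$.

\subsection{Main results}

\begin{defi}[\cite{HS1}]
Let $\mathcal B$ be the space of $C^2$-immersions $c:S^1\to S^2$ such that $\dot c(t_1)$ is never a positive multiple of $\dot c(t_0)$ when $t_0\neq t_1$ and $c(t_0)=c(t_1)$. The path components of $\mathcal B$ are called \emph{weak flat knot types}. The type of the curves whose only self-intersection is one transverse double point is denoted by $k_8$.
\end{defi}

The \emph{reversibility} of a Finsler metric $F$ is $r=\max\{F(-v): F(v)=1\}\geq1$. The following statement is the main theorem of~\cite{HS1}, where it is Theorem~1.5.

\begin{theo}[Hryniewicz and Salom\~ao]\label{main1}
\hfill
\begin{itemize}
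\item[(i)] If a Finsler metric on $S^2$ has reversibility $r$ and flag curvatures
\begin{equation}\label{pinching}
\left(\frac{r}{r+1}\right)^2<K\leq1,
\end{equation}
then none of its prime closed geodesics has type $k_8$.
\item[(ii)] Let $r\geq1$ and $0<\delta<(r/(r+1))^2$. Then some Finsler metric on $S^2$ with reversibility $r$ and $\delta\leq K\leq1$ has a closed geodesic whose only self-intersection is one transverse double point.
\end{itemize}
\end{theo}

We derive (i) from a statement about Reeb flows on the unit sphere $S^3\subset\C^2$. Put
\[
\lambda_0=\tfrac12\im(\bar z_1dz_1+\bar z_2dz_2),\qquad \omega_0=d\lambda_0,\qquad P_\pm=\left\{\tfrac1{\sqrt2}(e^{it},\pm1):t\in\R\right\}.
\]
The circles $P_\pm$ are cut out of $S^3$ by two parallel complex lines.

\begin{theo}\label{main2}
Let $\lambda=f\lambda_0|_{S^3}$ with $f$ smooth and positive. Let $X$ be its Reeb vector field, and orient $\xi=\ker\lambda$ by $d\lambda$. Assume the following.
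\begin{itemize}
\item[(H1)] There is a smooth complex-valued $1$-form $\zeta$ on $S^3$ which vanishes on $X$, restricts at each point to an orientation preserving isomorphism $\xi\to\C$, and satisfies
\[
\im\frac{(\Lie_X\zeta)(\nu)}{\zeta(\nu)}\geq1\qquad\text{for all non-zero }\nu\in\xi.
\]
\item[(H2)] Every closed Reeb orbit has period greater than $2\pi$.
\end{itemize}
Then $P_+$ and $P_-$ are not both closed Reeb orbits.
\end{theo}

Condition (H1) says that, in the frame $\zeta$, the linearized flow turns every vector with angular speed at least $1$. Together, (H1) and (H2) are stronger than dynamical convexity. They are what the pinching condition provides, and Harris and Paternain~\cite{HP} obtain dynamical convexity from estimates of this kind. Our gain comes from using them directly.

\subsection{Outline of the main arguments}

\subsubsection{Non-existence of geodesics}

A geodesic of type $k_8$ lifts to two closed Reeb orbits on $S^3$, which a contact isotopy moves to $P_\pm$. This reduces (i) to Theorem~\ref{main2}.

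To prove that theorem, we extend the cones over $P_\pm$ to two symplectic planes in $\C^2$ which are parallel at infinity. We make both planes holomorphic and insert a long neck modeled on $\lambda$. They are then two distinct fibers of Gromov's fibration. Along any fiber, consider the determinant $\sigma$ of the radial derivative and a variation through fibers. The mean of $\log|\sigma|$ over the circle of radius $e^s$ satisfies
\[
\frac{d}{ds}\avg{\log|\sigma|}\leq1-A(s)+\text{error},
\]
where $2\pi A(s)$ is the action of the circle. The term $1$ is the winding number of $\sigma$, and the term $-A$ comes from (H1). Once the action is bounded away from zero, most circles are nearly closed Reeb orbits, so $A>1$ by (H2). Hence the fibers through the bottom of the neck are all very close to one another at infinity. This is impossible, since our two planes are among them.

Stretching a family of Gromov's spheres along a star-shaped hypersurface is an idea of Hofer, Wysocki and Zehnder~\cite{HWZ2}, and the relation between small energy and closed orbits is due to Hofer~\cite{Ho}. Our inequality takes the place of the relation between winding numbers and decay rates in~\cite{HWZ1,Hr}. Unlike those works, we take no limit of holomorphic curves.

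\subsubsection{Sharpness}

As in~\cite{HS1}, we add a rotational wind, in the manner of Katok~\cite{Ka}, to a sphere of revolution that has curvature $1$ near its equator. There the geodesic is found by a shooting argument. We take the radius of the equator to be exactly $r/(r+1)$. Then every geodesic that makes a small non-zero angle with the eastward equator is a figure eight.

\section{Preliminaries}

We state here the published results on which the proofs rely.

\subsection{Facts from Finsler geometry}

Let $F$ be a Finsler metric on $S^2$. The fiber derivative of $F$ defines a contact form $\alpha_F$ on $SS^2=F^{-1}(1)$, whose Reeb vector field $X$ generates the geodesic flow. Cartan's structure equations~\cite[Chapter~4]{BCS} give global $1$-forms $\eta_1,\eta_2$ on $SS^2$ that vanish on $X$ and satisfy
\begin{equation}\label{cartan}
d\alpha_F=\eta_1\wedge\eta_2,\qquad \Lie_X\eta_1=-K\eta_2,\qquad \Lie_X\eta_2=\eta_1.
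\end{equation}
The last two identities are the Jacobi equation. Multiplying $F$ by a constant $k>0$ multiplies lengths by $k$ and $K$ by $k^{-2}$, and does not change $r$.

The next two results are also used in~\cite{HS1}.

\begin{theo}[Rademacher~{\cite[Proposition~1]{Ra}}]\label{loops}
If a Finsler metric on $S^2$ has reversibility $r$ and $0<K\leq1$, then every non-constant geodesic loop has length at least $\pi(1+1/r)$.
\end{theo}

\begin{theo}[see~\cite{FM}]\label{wind}
Let $g$ be a Riemannian metric on $S^2$, and let $W$ be a Killing field with $|W|_g<1$ and flow $\psi_t$. Let $F$ be the Finsler metric whose unit circles are those of $g$ translated by $W$. If $\gamma_0$ is a unit speed geodesic of $g$, then $\psi_t(\gamma_0(t))$ is a unit speed geodesic of $F$. The flag curvatures of $F$ at a point equal the Gaussian curvature of $g$ at that point.
\end{theo}

\subsection{Holomorphic spheres}\label{spheres}

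Write $\Ch=\C\cup\{\infty\}$.

\begin{theo}[Gromov~{\cite[\S~2.4]{Gr}}; see also~{\cite[\S\S~9.4, 9.5]{MS}}]\label{gromov}
Let $\varpi$ be a positive area form on $\Ch$, and let $J$ be any almost complex structure on $\Ch\times\Ch$ compatible with $\varpi\oplus\varpi$. The $J$-holomorphic spheres homologous to $\Ch\times\{0\}$ are embedded, and they are the fibers of a smooth fibration of $\Ch\times\Ch$ over a two-sphere. Locally in the base, they have holomorphic parametrizations that depend smoothly on the base point.
\end{theo}

We also use three textbook facts.
\begin{itemize}
\item \emph{Positivity of intersections}~\cite[\S~2.6]{MS}. Two distinct embedded holomorphic spheres with intersection number $1$ meet exactly once, and transversely.
\item \emph{The interior elliptic estimate}~\cite[Appendix~B]{MS}. For holomorphic maps of the unit disk into a compact set, a bound on first derivatives gives a bound on second derivatives over the disk of radius $1/2$.
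\item \emph{Koebe's theorems}~\cite[Chapter~2]{Du}. If $G$ is univalent on the unit disk with $G(0)=0$ and $G'(0)=1$, then its image contains the open disk of radius $1/4$ about $0$, and $|G(w)|\leq|w|/(1-|w|)^2$.
\end{itemize}

\section{Proof of Theorem~\ref{main1}}

In \S\S~\ref{topol} and~\ref{nonexist} we reduce (i) to Theorem~\ref{main2}, which is proved in Section~\ref{sec2}. Part (ii) is proved in \S~\ref{examples}.

\subsection{The transverse knot type of $k_8$}\label{topol}

The model curve in the next proof is the one used in~\cite[\S~3.1]{HS1}.

\begin{lemma}\label{cover}
Let $\gamma$ be a closed unit speed geodesic of type $k_8$ for a Finsler metric $F$. There is a double covering $\Pi:S^3\to SS^2$ such that $\Pi^*\alpha_F=f\lambda_0|_{S^3}$ with $f>0$, and such that $P_+\cup P_-$ is the preimage of the orbit $\dot\gamma$.
\end{lemma}

\begin{proof}
Let $Y=(T^*S^2\setminus0)/\R^+$, with its canonical co-oriented contact structure. For any Finsler metric, the fiber derivative identifies $SS^2$ with $Y$ as a co-oriented contact manifold. The normalized velocity of a smooth curve $c\in\mathcal B$ thereby becomes a positively transverse knot $c^F\subset Y$. It is embedded by the definition of $\mathcal B$.

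Paths in the open set $\mathcal B$ can be smoothed, and $F$ is joined to the round metric $F_0$ by the Finsler metrics $\sqrt{(1-\tau)F^2+\tau F_0^2}$. So $\gamma^F$ is transversely isotopic to $c^{F_0}$ for every smooth $c$ of type $k_8$.

Use $F_0$ to view $Y$ as the set of orthonormal pairs $(x,v)$ in $\R^3$, with contact form $v\cdot dx$. Define $D:S^3\to Y$ by
\[
x-iv=n:=\left(z_1^2+z_2^2,\ i(z_2^2-z_1^2),\ -2iz_1z_2\right).
\]
The pair $(x,v)$ is orthonormal because $n\cdot n=0$ and $|n|^2=2(|z_1|^2+|z_2|^2)^2$. On $S^3$ we have $2v\cdot dx=\im(\bar n\cdot dn)=8\lambda_0$, and $n$ determines $(z_1,z_2)$ up to sign. Thus $D$ is a double covering that preserves the co-oriented contact structures.

The set $P_+\cup P_-$ is the preimage of the knot $D(P_+)$, which is parametrized by
\[
c(t)=(\cos^2t,\ \sin t\cos t,\ \sin t),\qquad v(t)=(-\sin t\cos t,\ -\sin^2t,\ \cos t).
\]
Here $v\cdot\dot c=1$. The only self-intersection of $c$ is $c(0)=c(\pi)$, with tangent vectors $(0,1,\pm1)$, so $c$ has type $k_8$. For $\tau\in[0,1]$ the vector $(1-\tau)v+\tau\dot c$ has positive product with $\dot c$. Its third coordinate is $\cos t$, which has opposite signs at $t=0$ and $t=\pi$. After normalization, these vectors therefore give a transverse isotopy from $D(P_+)$ to $c^{F_0}$.

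A transverse isotopy extends to an ambient contact isotopy~\cite[Theorem~2.6.12]{Ge}. Hence a co-orientation preserving contactomorphism $Y\to SS^2$ takes $D(P_+)$ to $\dot\gamma$. Let $\Pi$ be its composition with $D$.
\end{proof}

\subsection{Non-existence of geodesics}\label{nonexist}

Suppose that $F$ satisfies~\eqref{pinching} and has a closed geodesic of type $k_8$. Multiply $F$ by $\sqrt{\min K}$, a number greater than $r/(r+1)$. Now $K\geq1$, and by Theorem~\ref{loops} every geodesic loop is longer than $\pi$.

Take $\Pi$ from Lemma~\ref{cover}, and put $\lambda=\Pi^*\alpha_F$ and $\zeta=\Pi^*(\eta_1+i\eta_2)$. By~\eqref{cartan}, $\zeta$ is orientation preserving on $\xi$, and
\[
\im\frac{\Lie_X(\eta_1+i\eta_2)}{\eta_1+i\eta_2}=\frac{\eta_1^2+K\eta_2^2}{\eta_1^2+\eta_2^2}\geq1.
\]
This is (H1).

A closed Reeb orbit of $\lambda$ with period $T$ projects to a closed geodesic $\R/T\mathbb Z\to S^2$, possibly iterated, whose velocity is contractible in $SS^2$. This geodesic is not injective. Indeed, a simple closed curve is isotopic to a great circle, and the velocity of a great circle generates $\pi_1(SS^2)=\mathbb Z/2$. So the geodesic splits into two geodesic loops, and $T>2\pi$. This is (H2).

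Since $P_+$ and $P_-$ are closed Reeb orbits of $\lambda$, we have contradicted Theorem~\ref{main2}. This proves (i).

\subsection{Examples of Randers type}\label{examples}

Put $R=r/(r+1)$, so that $\delta<R^2<1$.

\subsubsection{The surface}

Let $\chi:\R\to[0,1]$ be smooth and even, with $\chi=0$ near $0$ and $\chi=1$ outside $(-\epsilon,\epsilon)$. For $0\leq\tau\leq\delta^{-1}-1$ define $G$ by
\[
G''=-2(1+\tau\chi),\qquad G(0)=R^2,\qquad G'(0)=0.
\]
This function is even and strictly concave, with zeros $\pm x_0$, and $|G'(x_0)|$ depends continuously on $\tau$. For $\tau=0$ we have $|G'(x_0)|=2R<2$. For $\tau=\delta^{-1}-1$ we have $|G'(x_0)|\to2R/\sqrt\delta>2$ as $\epsilon\to0$. So we can fix $\epsilon$ and $\tau$ with $|G'(x_0)|=2$.

Consider the metric
\[
g=\frac{dx^2}{G(x)}+G(x)\,d\vartheta^2,\qquad |x|<x_0,\quad \vartheta\in\R/2\pi\mathbb Z.
\]
Near either end, in the coordinate $\varrho=\sqrt G$, it reads $(4/G'^2)\,d\varrho^2+\varrho^2d\vartheta^2$. The coefficient $4/G'^2$ is a smooth function of $\varrho^2$ with value $1$ at $0$. Hence $g$ extends smoothly to $S^2$. Its curvature is $-G''/2\in[1,\delta^{-1}]$.

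\subsubsection{The wind and the geodesic}

The Killing field $W=\frac{r-1}{r}\,\partial_\vartheta$ has maximal length $\frac{r-1}{r}R=\frac{r-1}{r+1}$. Let $F$ be the metric given by Theorem~\ref{wind}. Its flag curvatures lie in $[1,\delta^{-1}]$. At each point, its unit circle is a $g$-circle of radius $1$ centered at $W$, so the maximum of $F(-v)/F(v)$ there is $(1+|W|)/(1-|W|)$. Thus $F$ has reversibility $r$.

Near the equator, the substitution $x=R\sin\varphi$ gives $g=d\varphi^2+\cos^2\varphi\,d(R\vartheta)^2$. This is the unit round metric with latitude $\varphi$ and longitude $R\vartheta$. A slightly tilted eastward great circle is therefore a geodesic of $g$. Along it $\sin\varphi(t)$ is a small non-zero multiple of $\sin t$, we have $\dot\vartheta>0$, and $\vartheta$ gains $\pi/R$ in every time interval of length $\pi$. Adding the wind, we obtain a geodesic of $F$ with $\dot\vartheta>0$ and
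\[
\varphi(t+\pi)=-\varphi(t),\qquad \vartheta(t+\pi)-\vartheta(t)=\pi\,\frac{r+1}{r}+\pi\,\frac{r-1}{r}=2\pi.
\]

This geodesic is closed, with period $2\pi$. Two distinct parameters modulo $2\pi$ give the same point exactly when they differ by $\pi$ and $\varphi=0$. This happens only for the pair $\{0,\pi\}$. There the velocities $(\pm\dot\varphi(0),\dot\vartheta(0))$ are linearly independent. The metric $F/\sqrt\delta$ proves (ii).

\section{Proof of Theorem~\ref{main2}}\label{sec2}

Assume (H1) and (H2), and suppose that $P_+$ and $P_-$ are both closed Reeb orbits.

\subsection{Inserting a neck}

Identify $\R\times S^3$ with $\C^2\setminus\{0\}$ by $(a,p)\mapsto\sqrt{e^af(p)}\,p$, and put $a=-\infty$ at the origin. Then $\lambda_0=e^a\lambda$, and translations in $a$ are dilations of $\C^2$.

Let $J_\lambda$ be the almost complex structure for which $da+i\lambda$ and $\zeta$ are complex linear. It is translation invariant, sends $\partial_a$ to $X$, preserves $\xi$, and is compatible with $\omega_0=e^a(da\wedge\lambda+d\lambda)$. Since $P_\pm$ are Reeb orbits, the cones $\R\times P_\pm=\{z_2=\pm|z_1|\neq0\}$ are $J_\lambda$-complex.

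Write $\Sigma=\{a=0\}$, and choose the following data on $\C^2$.
\begin{itemize}
\item[(a)] Two planes $S_\pm=\{z_2=\pm h(|z_1|)\}$. Here $h$ is smooth, positive and non-decreasing, constant near $0$, and equal to a constant $h_\infty$ near $\infty$. We take $h(t)=t$ on an interval so large that $S_\pm$ agrees with $\R\times P_\pm$ near $\Sigma$. These planes are symplectic because $z_2$ is real on them.
\item[(b)] An $\omega_0$-compatible $J$ that preserves $TS_\pm$, equals $J_\lambda$ near $\Sigma$, and equals $i$ outside a compact set. It exists because spaces of compatible structures are contractible: extend first over $TS_\pm$ and its symplectic complement, and then over $\C^2$.
\item[(c)] A nowhere vanishing $J$-complex bilinear $2$-form $\Omega$ that equals $(da+i\lambda)\wedge\zeta$ near $\Sigma$ and $dz_1\wedge dz_2$ outside a compact set. Such forms are sections of a trivial line bundle. The two prescribed sections are defined on simply connected sets, so we can interpolate their logarithms.
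\item[(d)] A $J$-invariant Riemannian metric $|\cdot|$ that is translation invariant near $\Sigma$, and a smooth compactly supported real function $b$ that equals $a$ near $\Sigma$.
\end{itemize}
Fix $\rho$ such that the bidisk $\{|z_1|,|z_2|<\rho\}$ contains $\Sigma$, the support of $b$, and the compact sets in (b) and (c). Put $Q=\{|z_1|\leq8\rho,\ |z_2|\leq\rho\}$.

Now let $L$ be large, and modify the data as follows, keeping their names. On $\{a\geq0\}$ change nothing. Transport the data on $\{a\leq0\}$ to $\{a\leq-L\}$ by a dilation, and subtract $L$ from $b$ there. On the \emph{neck} $N=\{-L\leq a\leq0\}$ use the formulas that hold near $\Sigma$. Dilations multiply $\omega_0$ by constants, so the new $J$ is still $\omega_0$-compatible. The new $S_\pm$ are still $J$-complex graphs over the $z_1$-plane.

From now on $C$ and $c$ denote positive constants that depend only on $\lambda$, $\zeta$ and the initial choices, and not on $L$. Local estimates on $Q$ are uniform in $L$. Indeed, $Q$ consists of two compact pieces on which the tensors do not change with $L$, and of the neck, on which they are translation invariant.

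Define two $1$-forms by
\[
\theta=db-i\,db\circ J,\qquad
\beta=\begin{cases}\lambda_0&\text{on }\{a\geq0\},\\ \lambda&\text{on }N,\\ e^L\lambda_0&\text{on }\{a\leq-L\}.\end{cases}
\]
The form $\theta$ is complex linear and equals $da+i\lambda$ near $N$. The form $\beta$ is locally Lipschitz, which suffices for Stokes' theorem. We compute $d\beta$ piecewise, with $d\beta=d\lambda$ on $N$, and set
\[
\|v\|^2=d\beta(v,Jv).
\]
On $Q\setminus N$ the seminorm $\|v\|$ is comparable to $|v|$. On $N$ it is comparable to $|\zeta(v)|$, that is, to the length of the $\xi$-component of $v$.

\begin{lemma}\label{pointwise}
At points of $Q$ we have
\begin{equation}\label{easy}
|v|\leq C(|\theta(v)|+\|v\|),\quad |\beta(v)-\im\theta(v)|\leq C\|v\|,\quad |d\theta(v,Jv)|\leq C\|v\|^2.
\end{equation}
Moreover, if $\Omega(v,\nu)\neq0$, then for every real number $A\geq0$
\begin{equation}\label{twist}
\im\frac{d\Omega(v,Jv,\nu)}{\Omega(v,\nu)}\leq-A+C\left(|\theta(v)-A|+\|v\|\right).
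\end{equation}
\end{lemma}

\begin{proof}
Off $N$, the inequalities~\eqref{easy} follow from $|v|\leq C\|v\|$. On $N$ they follow from $\theta=da+i\lambda$ and $\beta=\lambda$.

Let $q$ be the quotient in~\eqref{twist}. It is enough to find $m\in\C$ such that
\[
|m|\leq C,\qquad \im m\geq1,\qquad |q+m\,\overline{\theta(v)}|\leq C\|v\|.
\]
The number $q$ does not change when a combination of $v$ and $Jv$ is added to $\nu$. Taking $\nu$ orthogonal to both shows that $|q|\leq C|v|$. Off $N$, and on $N$ when $|\theta(v)|\leq|\zeta(v)|$, we have $|v|\leq C\|v\|$, and $m=i$ works.

In the remaining case we are on $N$ and $|v|\leq C|\theta(v)|$. We may then assume $\nu\in\xi$, so that $\Omega(v,\nu)=\theta(v)\zeta(\nu)$. Removing the $\xi$-component of $v$ gives
\[
d\Omega(v,Jv,\nu)=|\theta(v)|^2\,d\Omega(\partial_a,X,\nu)+O(|v|\,\|v\|\,|\nu|).
\]
From $d\Omega=i\,d\lambda\wedge\zeta-\theta\wedge d\zeta$ we get $d\Omega(\partial_a,X,\nu)=-d\zeta(X,\nu)=-(\Lie_X\zeta)(\nu)$. So $m=(\Lie_X\zeta)(\nu)/\zeta(\nu)$ works, by (H1).
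\end{proof}

\subsection{The fibration}

Fix an area form $\varpi$ on $\Ch$ that is standard on the disk of radius $8\rho$. Extend $J$ to $\Ch\times\Ch$ by the product structure and apply Theorem~\ref{gromov}.

For $\rho<|z_1|\leq\infty$ the sphere $\{z_1\}\times\Ch$ is holomorphic, so it meets every fiber exactly once and transversely. We may therefore write the fibration as a smooth submersion $\Phi:\Ch\times\Ch\to\Ch$ with $\Phi(\infty,z_2)=z_2$. The spheres $\Ch\times\{z_2\}$ with $\rho<|z_2|\leq\infty$ are fibers, so all other fibers lie in $\{|z_2|\leq\rho\}$. The closures of $S_\pm$ are also fibers, and
\begin{equation}\label{values}
\Phi=\pm h_\infty\quad\text{on }S_\pm.
\end{equation}

\begin{prop}\label{contraction}
The maximum of $|d\Phi|$ over $\{a=-L\}$ tends to $0$ as $L\to\infty$. Here $\Phi$ is regarded as a $\C$-valued function.
\end{prop}

Theorem~\ref{main2} follows at once. The level $\{a=-L\}$ is connected, its diameter does not depend on $L$, and it meets both $S_+$ and $S_-$. For large $L$ the proposition thus contradicts~\eqref{values}.

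It remains to prove the proposition. Fix $p\in\{a=-L\}$. Parametrize the fiber through $p$, minus its point at infinity, by the holomorphic embedding
\begin{equation}\label{normal}
u=(u^1,u^2):\C\to\C^2,\qquad u(0)=p,\qquad \lim_{z\to\infty}u^1(z)/z=1.
\end{equation}
The function $u^1$ maps $\{|u^1|>\rho\}$ biholomorphically onto $\{|z_1|>\rho\}$, and its inverse $H$ omits the value $0$. Apply Koebe's theorems to $w\mapsto\rho/H(\rho/w)$. Since $|w|/(1-|w|)^2<1/5$ for $|w|\leq1/8$, we get
\begin{equation}\label{koebe}
|u^1(z)|>\rho\ \text{ for }|z|>4\rho,\qquad u(z)\in Q\ \text{ for }|z|\leq5\rho.
\end{equation}

\subsection{Estimates on concentric circles}

Write $z=x+iy=e^{s+it}$, so that $u_y=Ju_x$ and $u_t=Ju_s$. Let $\avg{\,\cdot\,}$ denote the mean over $t\in\R/2\pi\mathbb Z$. For $s\leq s_1:=\log5\rho$ define
\[
A(s)=\avg{\beta(u_t)},\qquad \varepsilon(s)=\avg{|\theta(u_s)-A(s)|+\|u_s\|}.
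\]
By Stokes' theorem,
\begin{equation}\label{stokes}
2\pi A(s)=\int_{|z|\leq e^s}\|u_x\|^2\,dx\,dy=\int_{-\infty}^s\int_0^{2\pi}\|u_s\|^2\,dt\,ds.
\end{equation}
So $A$ is continuous and non-decreasing, with limit $0$ at $-\infty$. By~\eqref{koebe} we have $\beta=\lambda_0$ along the circle $s=s_1$, and hence
\begin{equation}\label{energy}
2\pi A(s_1)=\int_{|z|\leq5\rho}u^*\omega_0\leq\int_{\Ch}\varpi\leq C.
\end{equation}

The function $b\circ u$ is supported in $\{|z|\leq4\rho\}$. It is therefore the logarithmic potential of the signed measure $\mu=\frac1{2\pi}\Delta(b\circ u)\,dx\,dy$. Since $\Delta(b\circ u)=\im d\theta(u_x,u_y)$, we obtain from~\eqref{easy}
\begin{equation}\label{cauchy}
\theta(u_x)=2\partial_z(b\circ u)=\int\frac{d\mu(w)}{z-w},\qquad |\mu|\leq C\|u_x\|^2\,dx\,dy.
\end{equation}
In particular $|\mu|(\C)\leq C$.

The first estimate says that $\varepsilon$ is small on average over long intervals.

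\begin{lemma}\label{defect}
For every bounded interval $I\subset(-\infty,s_1]$ we have $\int_I\varepsilon\,ds\leq C(1+\sqrt{|I|})$.
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{defB}
B(s)=\frac{d}{ds}\avg{b\circ u}=\mu(\{|w|<e^s\}).
\end{equation}
Since $\theta(u_s)=z\,\theta(u_x)$, formula~\eqref{cauchy} gives
\[
\theta(u_s)-B(s)=\int\left(\frac{z}{z-w}-\mathbf 1_{\{|w|<|z|\}}\right)d\mu(w).
\]
The kernel depends only on $z/w$. It has one simple pole and decays exponentially as $s\to\pm\infty$. Its norm in $L^1(ds\,dt)$ is thus finite and independent of $w\neq0$. Hence $\iint|\theta(u_s)-B|\,ds\,dt\leq C$.

Next, $B=\avg{\im\theta(u_t)}$, so $|A-B|\leq C\avg{\|u_s\|}$ by~\eqref{easy}. Finally, $\int_I\avg{\|u_s\|}ds\leq C\sqrt{|I|}$ by~\eqref{stokes}, \eqref{energy} and the Cauchy--Schwarz inequality.
\end{proof}

The second estimate is a gradient bound on disks of small action, proved by the usual rescaling device.

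\begin{lemma}\label{gradient}
There is $\hbar\in(0,1)$, independent of $L$ and $p$, with the following property. If $s_0\leq s_1$ and $A(s_0)\leq\hbar$, then $|u_x|\leq Ce^{-s_0}$ on $\{|z|\leq e^{s_0}/4\}$.
\end{lemma}

\begin{proof}
Put $R_0=e^{s_0}$. Let $M$ be the maximum of $(R_0/2-|z|)\,|u_x(z)|$ over $\{|z|\leq R_0/2\}$, attained at $z_*$. We must bound $M$, so assume $M\geq2$. Let $\ell=1/|u_x(z_*)|$, and note that $\ell\leq R_0/M$.

The disk $U$ of radius $\ell$ about $z_*$ lies in $\{|z|\leq R_0/2\}$, and $|u_x|\leq2/\ell$ on $U$. After rescaling $U$ to the unit disk, the interior elliptic estimate shows that $|u_x|\geq1/(2\ell)$ within distance $c\ell$ of $z_*$. Therefore $\int_U|u_x|\,dx\,dy\geq c\ell$.

On the other hand, $\int_U\|u_x\|\,dx\,dy\leq C\ell\sqrt\hbar$ by~\eqref{stokes}. The integral $\int_U|z-w|^{-1}dx\,dy$ is at most $2\pi\ell$ for all $w$, and at most $2\pi\ell^2/R_0$ for $|w|>R_0$. Since $|\mu|(\{|w|\leq R_0\})\leq C\hbar$, formula~\eqref{cauchy} gives $\int_U|\theta(u_x)|\,dx\,dy\leq C\ell(\hbar+\ell/R_0)$. The first inequality in~\eqref{easy} now yields
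\[
c\leq C\left(\sqrt\hbar+\hbar+1/M\right).
\]
If $\hbar$ is small enough, this bounds $M$.
\end{proof}

Fix this $\hbar$. The set of periods of the Reeb flow $\phi_t$ is closed in $(0,\infty)$. So by (H2) there is $A_1>1$ such that no period lies in $(0,2\pi A_1]$. The third estimate says that a circle with action in this gap cannot have small $\varepsilon$.

\begin{lemma}\label{gap}
If $s\leq s_1$ and $\hbar\leq A(s)\leq A_1$, then $\varepsilon(s)\geq c$.
\end{lemma}

\begin{proof}
Consider the loop $t\mapsto u(e^{s+it})$, and write $A=A(s)$ and $\varepsilon=\varepsilon(s)$. Off $N$ we have $|u_t|+|\theta(u_s)|\leq C\|u_s\|$. If the loop misses $N$, this gives $\hbar\leq A\leq C\varepsilon$, and we are done.

Otherwise the loop meets $N$, and its part outside $N$ has length at most $C\varepsilon$. We may assume $\varepsilon$ so small that the loop stays in the neighborhood of $N$ where $J=J_\lambda$ and $\theta=da+i\lambda$. Its projection $\Gamma(t)$ to $S^3$ then satisfies $\lambda(\dot\Gamma)=\re\theta(u_s)$ and $|\zeta(\dot\Gamma)|\leq C\|u_s\|$. Hence
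\[
\int_0^{2\pi}|\dot\Gamma-A\,X(\Gamma)|\,dt\leq C\varepsilon.
\]
So the path $t\mapsto\phi_{A(2\pi-t)}(\Gamma(t))$, $0\leq t\leq2\pi$, has length at most $C\varepsilon$. It joins $\phi_{2\pi A}(\Gamma(0))$ to $\Gamma(0)$. But the distance from $\phi_T(q)$ to $q$ has a positive minimum over $(q,T)\in S^3\times[2\pi\hbar,2\pi A_1]$.
\end{proof}

\subsection{The Jacobian, and completion of the proof}

\begin{proof}[Proof of Proposition~\ref{contraction}]
Let $v$ be a unit vector at $p$ with $d\Phi(v)\neq0$, and let $p_\tau$ be a path with $p_0=p$ and initial velocity $v$. Parametrize the fiber through $p_\tau$ as in~\eqref{normal}. This gives a smooth map $u(z,\tau)$. Put $\nu=\partial_\tau u$ and
\[
\sigma=\Omega(u_s,\nu)=z\,\Omega(u_x,\nu).
\]
Since $\Omega$ is complex bilinear, its pull-back by $(s,t,\tau)\mapsto u(e^{s+it},\tau)$ is $\sigma\,(ds+i\,dt)\wedge d\tau$. Taking exterior derivatives gives
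\begin{equation}\label{jacobian}
i(\sigma_s+i\sigma_t)=d\Omega(u_s,u_t,\nu).
\end{equation}

From now on $\tau=0$. We have $d\Phi(\nu)=d\Phi(v)\neq0$ everywhere, while $u_x$ and $Ju_x$ span $\ker d\Phi$. So $\Omega(u_x,\nu)$ has no zeros on $\C$, and $\sigma$ has winding number $1$ on every circle about $0$. Divide~\eqref{jacobian} by $\sigma$ and take imaginary parts:
\[
\partial_s\log|\sigma|-\partial_t\arg\sigma=\im\frac{d\Omega(u_s,Ju_s,\nu)}{\Omega(u_s,\nu)}.
\]
Put $\Lambda(s)=\avg{\log|\sigma|}$. Average the last identity and apply~\eqref{twist}, once with $A=A(s)$ and once with $A=0$. For $s\leq s_1$ we obtain
\begin{equation}\label{ode}
\Lambda'\leq1-A+C\varepsilon\qquad\text{and}\qquad\Lambda'\leq1+C\avg{|u_s|}.
\end{equation}
Let $s_0$ be the largest $s\leq s_1$ with $A(s)\leq\hbar$. We follow $\Lambda$ from the center to the circle $s=s_1$.

\smallskip
\noindent\emph{The inner disk.} By Lemma~\ref{gradient},
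\[
\lim_{s\to-\infty}(\Lambda(s)-s)=\log|\Omega(u_x(0),v)|\leq C-s_0,
\]
and $|u_s|\leq Ce^{s-s_0}$ for $s\leq s_0-2$. The second inequality in~\eqref{ode} then gives $\Lambda(s_0-2)\leq C$. The first inequality and Lemma~\ref{defect} give $\Lambda(s_0)\leq C$.

\smallskip
\noindent\emph{The annulus.} For $s_0<s\leq s_1$, Lemma~\ref{gap} shows that $A\geq A_1$ or $\varepsilon\geq c$. In both cases~\eqref{ode} implies $\Lambda'\leq1-A_1+C\varepsilon$, with a larger $C$. By Lemma~\ref{defect},
\begin{equation}\label{decay}
\Lambda(s_1)\leq C-(A_1-1)(s_1-s_0)+C\sqrt{s_1-s_0}.
\end{equation}
The annulus is long. Indeed, $b(p)=-L$, so Lemma~\ref{gradient} gives $\avg{b\circ u}\leq-L+C$ at $s=s_0-2$. This mean vanishes at $s=s_1$, and its derivative is bounded by $|\mu|(\C)\leq C$, by~\eqref{defB}. Hence $s_1-s_0\geq cL-C$. The right side of~\eqref{decay} therefore tends to $-\infty$ as $L\to\infty$, uniformly in $p$ and $v$.

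\smallskip
\noindent\emph{The outer circle.} By~\eqref{koebe}, for $|z|>4\rho$ the fibers lie in the region where $J=i$ and $\Omega=dz_1\wedge dz_2$. There they have Laurent expansions
\[
u(z,\tau)=\left(z+O(1),\ \Phi(p_\tau)+O(1/z)\right)
\]
that depend smoothly on $\tau$. So $\Omega(u_x,\nu)$ is holomorphic and has no zeros on $\{|z|>4\rho\}$, and it tends to $d\Phi(v)$ at infinity. By the mean value property,
\[
\Lambda(s_1)=\log5\rho+\log|d\Phi(v)|.
\]
Thus $|d\Phi(v)|\to0$ as $L\to\infty$, uniformly in $p$ and $v$.
\end{proof}

This completes the proofs of Theorems~\ref{main2} and~\ref{main1}.

\end{document}
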